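\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Total domination in a quadrant]{Total domination for reflected L\'evy processes in a quadrant: sharp conditions and explicit probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a bivariate L\'evy process with negative mean, reflected in the quadrant along vectors that drive it to infinity near either axis. We give necessary and sufficient conditions for escape along an axis to be certain, and for each axis to be chosen with positive probability. They apply to every integrable L\'evy process and to all adapted solutions of the Skorokhod problem. For independent components whose negative jumps are absent or exponential, the probability that the first component dominates is expressed through first passage times and two independent suprema. For Brownian motion with any correlation in $[-1,1)$ it is a single explicit integral. At the origin this integral reduces to an elementary trigonometric expression.
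\end{abstract}

\maketitle

\section{Introduction}
Reflected processes in a quadrant describe pairs of interacting queues or insurance portfolios. Their basic theory in the Brownian case goes back to~\cite{HR,TW,VW}. Explicit results are known for stationary distributions~\cite{BEFHR,BI,FR} and for the probability of hitting the origin~\cite{EFH,FF,IB}; see~\cite{survey} for a recent account.

Fomichov, Franceschi and Ivanovs~\cite{FFI} introduced a regime in which the free process drifts towards the origin, but the regulation of either component makes the other one grow. One may think of two funds, each of which profits when the other is bailed out. Their main theorem says that one component eventually dominates, and that the probability $p_1(u,v)$ that it is the first one lies in $(0,1)$ for every starting point $(u,v)$. It assumes a strong Markov version of the reflected process, which they provide for certain classes of L\'evy processes, and a non-degeneracy condition on the paths. They also compute the Laplace transform of $p_1$ for independent Cram\'er--Lundberg processes with exponential claims, and for Brownian motion with correlation $\rho\in[0,1)$. For $\rho>0$ their expression for $p_1(0,0)$ involves contour integrals, and the case $\rho<0$ is left open.

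We strengthen these results in three ways.
\begin{itemize}
\item Theorem~\ref{thm:dom} replaces the non-degeneracy condition by a necessary and sufficient one and removes the Markov assumption. Solutions exist for every L\'evy process by Proposition~\ref{prop:exist}.
\item Theorem~\ref{thm:indep} gives $p_1$ itself, rather than its transform, for a class of models with independent components. The class contains the Cram\'er--Lundberg model above and allows arbitrary integrable positive jumps.
\item Theorem~\ref{thm:BM} gives $p_1(u,v)$ for Brownian motion with any $\rho\in[-1,1)$. In terms of the usual wedge angle $\beta$, drift angle $\theta$ and reflection angles $\delta,\ve$,
\begin{equation}\label{eq:origin}
p_1(0,0)=\frac{\cot(\pi\delta/\beta)-\cot(\pi\theta/\beta)}{\cot(\pi\delta/\beta)+\cot(\pi\ve/\beta)}.
\end{equation}
\end{itemize}
We do not obtain formulas for general negative jumps, for dependent jumps, or for $\rho=1$, although Theorem~\ref{thm:dom} covers these cases.

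The proof of the first result keeps the plan of~\cite{FFI}, namely regeneration combined with the law of large numbers. The new ingredient is a separation argument for the support of the free process. The second result comes from a pathwise comparison with Kemperman's oscillating random walk~\cite{Kemp}. Wiener--Hopf factors built from first passage times were used in other regimes in~\cite{BI,IB}. For the third result we adapt the Sommerfeld--Malyuzhinets method for diffraction by a wedge~\cite{Mal,ON}. Related difference equations for stationary reflected Brownian motion appear in~\cite{BEFHR}.

Section~\ref{sec:def} sets up the model. Sections~\ref{sec:dom}, \ref{sec:indep} and~\ref{sec:BM} contain the three results and their proofs.

\section{Definition of the model}\label{sec:def}
\subsection{Skorokhod problem}
Let $(\mathcal F_t)$ be a filtration satisfying the usual conditions. Let $X=(X_1,X_2)$ be a c\`adl\`ag $(\mathcal F_t)$-L\'evy process with finite mean $\mu=\e X(1)$, and fix $r_1,r_2\ge0$. A \emph{solution} started at $(u,v)\in\R_+^2$ is an adapted c\`adl\`ag pair $(Y,L)$ such that
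\begin{equation}\label{eq:SP}
Y_1=u+X_1+L_1+r_2L_2\ge0,\qquad Y_2=v+X_2+r_1L_1+L_2\ge0,
\end{equation}
where $L_i$ is non-decreasing, $L_i(0)=0$ and $\int_0^\infty Y_i\D L_i=0$. By the one-dimensional Skorokhod lemma, this amounts to $L_1=\Gamma_1(L_2)$ and $L_2=\Gamma_2(L_1)$, where
\begin{equation}\label{eq:sup}
\Gamma_1(\ell)(t)=\sup_{s\le t}\bigl(-u-X_1(s)-r_2\ell(s)\bigr)^+,\qquad
\Gamma_2(\ell)(t)=\sup_{s\le t}\bigl(-v-X_2(s)-r_1\ell(s)\bigr)^+.
\end{equation}
Solutions need not be unique when $r_1r_2>1$. We allow any non-anticipating, possibly randomized, choice among them. If $\tau$ is a finite stopping time, then $(Y(\tau+\cdot),L(\tau+\cdot)-L(\tau))$ solves the problem started at $Y(\tau)$ and driven by $X(\tau+\cdot)-X(\tau)$. The latter is a copy of $X$ independent of $\mathcal F_\tau$, and this fact will replace the Markov property of~$Y$.

\subsection{Iterative construction}
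The next result is obtained by monotone iteration of the fixed point equations, in the spirit of~\cite{HR}.

\begin{prop}[Existence]\label{prop:exist}
For every starting point there is a solution adapted to the filtration generated by~$X$.
\end{prop}

\begin{proof}
Put $L_2^0=0$, $L_1^n=\Gamma_1(L_2^n)$ and $L_2^{n+1}=\Gamma_2(L_1^n)$. Both maps reverse the pointwise order, so $L_1^n\downarrow L_1$ and $L_2^n\uparrow L_2$ for some adapted limits. As an infimum of non-decreasing right-continuous functions, $L_1$ is non-decreasing and right-continuous. Exchanging suprema gives $L_2=\Gamma_2(L_1)$, so $L_2$ is c\`adl\`ag, and also $L_2^n(s-)\uparrow L_2(s-)$. Clearly $\Gamma_1(L_2)\le L_1$.

For the reverse inequality, fix $t$ with $L_1(t)>0$. Let $f_n=-u-X_1-r_2L_2^n$, which decreases to $f=-u-X_1-r_2L_2$. Choose $s_n\le t$ with $f_n(s_n)\ge L_1(t)-1/n$, and pass to a subsequence converging monotonically to some $s$. We have $f_m(s_n)\ge f_n(s_n)$ for $n\ge m$. Hence either $f_m(s)\ge L_1(t)$ for all $m$, or $f_m(s-)\ge L_1(t)$ for all $m$. The same inequality then holds for $f$, which gives $\Gamma_1(L_2)(t)\ge L_1(t)$.
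\end{proof}

\subsection{Basic properties}
The events of total domination are
\[
D_1=\{Y_1(t)\to\infty,\ Y_2(t)/Y_1(t)\to0\},\qquad D_2=\{Y_2(t)\to\infty,\ Y_1(t)/Y_2(t)\to0\}.
\]
We write $p_i(u,v)=\p(D_i)$, keeping in mind that this may depend on the solution. The regime of~\cite{FFI} is
\begin{equation}\label{A}\tag{A}
\mu_1,\mu_2<0,\qquad r_1|\mu_1|>|\mu_2|,\qquad r_2|\mu_2|>|\mu_1|.
\end{equation}

\begin{lem}\label{lem:basic}
Under~\eqref{A} we have $D_i=\{L_i(\infty)<\infty\}$ a.s. Conversely, if $p_1>0$ for some solution and $p_2>0$ for some solution, then~\eqref{A} holds.
\end{lem}

\begin{proof}
On $D_1$ the process $L_1$ is eventually constant. If $L_1$ is bounded, then~\eqref{eq:sup} and the law of large numbers give $L_2(t)/t\to\mu_2^-$. Therefore $Y(t)/t\to(\mu_1+r_2\mu_2^-,\mu_2^+)$, which proves the first claim. It also shows that $p_1>0$ forces $\mu_2\le0$.

Moreover, on $D_1$ we have $X_1-r_2X_2=Y_1-r_2Y_2+O(1)\to\infty$. For an integrable L\'evy process this requires a positive mean, so $\mu_1>r_2\mu_2$. In the same way, $p_2>0$ forces $\mu_1\le0$ and $\mu_2>r_1\mu_1$. These four inequalities imply~\eqref{A}.
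\end{proof}

\section{Domination}\label{sec:dom}
\subsection{The result}
By a subordinator we mean any non-decreasing L\'evy process, including the zero process. Consider the conditions
\begin{gather}
\text{there is no $a\in[0,r_1]$ such that $X_2-aX_1$ is a subordinator},\label{B1}\tag{B1}\\
\text{there is no $a\in[0,r_2]$ such that $X_1-aX_2$ is a subordinator}.\label{B2}\tag{B2}
\end{gather}

\begin{thm}[Sharp conditions for total domination]\label{thm:dom}
Assume~\eqref{A}.
\begin{enumerate}
\item[(i)] We have $p_1>0$ for all starting points and all solutions if and only if~\eqref{B1} holds. The same is true of $p_2$ and~\eqref{B2}.
\item[(ii)] We have $p_1+p_2=1$ for all starting points and all solutions if and only if at least one of~\eqref{B1}, \eqref{B2} holds. Both fail exactly when $X_1/\mu_1=X_2/\mu_2$, or when $X_1-r_2X_2$ and $X_2-r_1X_1$ are both subordinators.
\item[(iii)] If $\kappa>\mu_1/\mu_2$, then $p_1(u,v)\to1$ as $u-\kappa v\to\infty$, uniformly over all solutions. The symmetric statement holds for $p_2$.
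\end{enumerate}
\end{thm}

Together with Lemma~\ref{lem:basic}, this determines the exact range of validity of~\cite[Theorem~1]{FFI}.

\begin{cor}
For an integrable L\'evy process and $r_1,r_2\ge0$, the relations $0<p_1<1$ and $p_1+p_2=1$ hold for all starting points and all solutions if and only if \eqref{A}, \eqref{B1} and~\eqref{B2} hold.
\end{cor}

Write $\underline X_i(t)=\inf_{s\le t}X_i(s)$. The condition used in~\cite{FFI} asks that, for both orders of the indices, with positive probability $X_i(t)>0$ and $X_j(t)=\underline X_j(t)$ at some time $t$. This is impossible if $X_j-aX_i$ is a subordinator for some $a>0$, so it implies \eqref{B1} and~\eqref{B2}. The converse fails, for instance when $-X_1$ and $-X_2$ are independent gamma processes. It also fails for Brownian motion with $\rho=1$ and standard deviations satisfying $\sigma_2/\sigma_1\notin[1/r_2,r_1]$.

\subsection{Proofs}
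Divide $X_i$, $Y_i$ and $L_i$ by $|\mu_i|$. This replaces $r_1$ by $r_1\mu_1/\mu_2$ and $r_2$ by $r_2\mu_2/\mu_1$, and it preserves \eqref{B1} and~\eqref{B2}. So in this subsection we take $\mu=(-1,-1)$ and $r_1,r_2>1$.

The first lemma extends~\cite[Lemma~3]{FFI} to every sector below the line of the drift.

\begin{lem}\label{lem:sector}
Let $1<\kappa\le r_2$ and $\eta>0$. There are a constant $K>0$ and an event of probability at least $1-\eta$, determined by $X$, on which $L_1\equiv0$ for every solution with $u\ge\kappa v+K$.
\end{lem}

\begin{proof}
Take $a>1>b$ with $a=\kappa b$. By the law of large numbers there is $C>0$ such that, with probability at least $1-\eta$,
\[
X_1(t)\ge-C-at,\qquad X_2(t)\le C-bt,\qquad t\ge0.
\]
Put $K=(1+\kappa)C+1$ and suppose that $\tau=\inf\{t:L_1(t)>0\}$ is finite. For $s<\tau$ we have $L_2(s)\ge bs-C-v$. Thus $L_2(\tau)\ge b\tau-C-v$, and this is also true when $\tau=0$. It follows that
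\[
u+X_1(\tau)+r_2L_2(\tau)\ge u-C-a\tau+\kappa(b\tau-C-v)\ge1.
\]
By right-continuity and~\eqref{eq:sup}, $L_1$ vanishes up to a time larger than $\tau$, a contradiction.
\end{proof}

Next we find a direction in which the free process can be steered.

\begin{lem}\label{lem:steer}
Under~\eqref{B1}, the open cone $U=\{w\in\R^2:w_2<w_1,\ w_2<r_1w_1\}$ contains a vector $w$ with the following property. For every $\eta>0$ there is $C$ such that, for all $T>0$,
\[
\p\{|X(t)-wt|\le C+\eta t\ \text{ for all }t\le T\}>0.
\]
\end{lem}

\begin{proof}
Let $\mathcal K$ be the convex cone generated by the support of $X(1)$. Suppose that $\mathcal K\cap U=\emptyset$. Then some non-zero linear form is non-negative on $\mathcal K$ and non-positive on $U$. Such a form is a non-negative combination of $w_2-w_1$ and $w_2-r_1w_1$, so it is a positive multiple of $w_2-aw_1$ with $a\in[1,r_1]$. Hence $X_2(1)-aX_1(1)\ge0$ a.s. Then $X_2-aX_1$ is a subordinator~\cite[Theorem~24.11]{Sato}, contrary to~\eqref{B1}.

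So $U$ contains a non-negative combination of support points. Since $U$ is an open cone, we may take the coefficients to be integers, with sum $k\ge1$ say. The resulting point, which we call $kw$, lies in the support of $X(k)$. Given $\eta$, the event
\[
\Bigl\{|X(k)-kw|\le k\eta,\ \sup_{t\le k}|X(t)|\le C_0\Bigr\}
\]
has positive probability for large $C_0$. Requiring it of the increments of $X$ on finitely many consecutive intervals of length $k$ proves the claim with $C=C_0+k|w|$.
\end{proof}

\begin{lem}\label{lem:uniform}
Assume~\eqref{B1} and let $N>0$. There is an event of positive probability, determined by $X$, on which $L_1$ is bounded for every solution with $v\le N$.
\end{lem}

\begin{proof}
Take $w$ from Lemma~\ref{lem:steer}, and $\kappa\in(1,r_2]$ with $w_1>\kappa w_2$. Choosing $\eta$ small, we find $c,C>0$ such that for every $T$, with positive probability,
\[
r_1X_1(t)-X_2(t)\ge ct-C,\quad X_1(t)-\kappa X_2(t)\ge ct-C,\quad X_1(t)\ge-C(1+t),\qquad t\le T.
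\]
Let $T>t_0=(C+N)/c$ and work on this event. By~\eqref{eq:SP},
\[
r_1Y_1(t)-Y_2(t)=r_1u-v+r_1X_1(t)-X_2(t)+(r_1r_2-1)L_2(t)>0,\qquad t_0<t\le T.
\]
Hence $Y_1>0$ on $(t_0,T]$, and $L_1(T)=L_1(t_0)\le C(1+t_0)$ by~\eqref{eq:sup}. Since $\kappa\le r_2$,
\[
Y_1(T)-\kappa Y_2(T)\ge-\kappa N+cT-C-(\kappa r_1-1)C(1+t_0).
\]
Fix $T$ so large that the right-hand side exceeds the constant $K$ of Lemma~\ref{lem:sector} for $\eta=1/2$. It remains to intersect with the independent event which that lemma provides for $X(T+\cdot)-X(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
Part (iii) follows from Lemmas~\ref{lem:basic} and~\ref{lem:sector}, since it suffices to treat $\kappa\le r_2$.

(i) Sufficiency follows from Lemmas~\ref{lem:basic} and~\ref{lem:uniform}. Conversely, let $X_2-aX_1$ be a subordinator with $a\in[0,r_1]$. Start at the origin and put $L_1=-\underline X_1$ and $L_2=0$. This is a solution, because
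\[
Y_2=X_2-r_1\underline X_1\ge a(X_1-\underline X_1)\ge0.
\]
By Lemma~\ref{lem:basic} it has $p_2=1$, and so $p_1=0$.

(ii) Assume~\eqref{B1}, the other case being symmetric. The stopping times
\[
\tau_n=\inf\{t\ge n:Y_1(t)\wedge Y_2(t)<1\}
\]
are finite, for otherwise $L$ would be eventually constant and $Y$ would become negative. Take $\kappa$ and $K$ from Lemma~\ref{lem:sector}, with the indices interchanged and $\eta=1/2$, and put $N=\kappa+K$.

If $Y_2(\tau_n)\le N$, then Lemma~\ref{lem:uniform} applies to the process restarted at $\tau_n$. Otherwise $Y_1(\tau_n)\le1$, so $Y_2(\tau_n)\ge\kappa Y_1(\tau_n)+K$ and Lemma~\ref{lem:sector} applies. Hence there is a constant $c>0$ with $\p(D_1\cup D_2\mid\mathcal F_{\tau_n})\ge c$ for all $n$. L\'evy's zero--one law gives $\p(D_1\cup D_2)=1$.

Now suppose that both conditions fail, so that $X_2-aX_1$ and $X_1-bX_2$ are subordinators with $a\le r_1$ and $b\le r_2$. Taking means gives $a,b\ge1$. If $a=1$ or $b=1$, the corresponding subordinator has mean zero, and $X_1=X_2$. Otherwise
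\[
-X_1=\frac{(X_1-bX_2)+b(X_2-aX_1)}{ab-1}
\]
is a subordinator, and hence so is $X_2-r_1X_1=(X_2-aX_1)-(r_1-a)X_1$. By symmetry, so is $X_1-r_2X_2$. Conversely, each of these two situations clearly violates both conditions. In them we take, respectively,
\[
L=-\underline X_1\,\frac{(r_2-1,\ r_1-1)}{r_1r_2-1}\qquad\text{and}\qquad L=\frac{(X_1-r_2X_2,\ X_2-r_1X_1)}{r_1r_2-1}.
\]
These are solutions started at the origin, with $Y_1=Y_2=X_1-\underline X_1$ and $Y\equiv0$ respectively. Both have $p_1=p_2=0$.
\end{proof}

\section{Explicit solution for independent components}\label{sec:indep}
\subsection{The result}
Assume~\eqref{A}, and let $X_1$ and $X_2$ be independent. Suppose that each of them is of one of the following types:
\begin{enumerate}
\item[(a)] $X_i$ has no negative jumps;
\item[(b)] $X_i$ is a subordinator minus an independent compound Poisson process whose jumps are exponential with rate $q_i$.
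\end{enumerate}
The Poissonian model solved in~\cite[\S6]{FFI} is the case where both components are of type (b) and both subordinators are pure drifts.

Let $T_i(x)=\inf\{t\ge0:X_i(t)<-x\}$ for $x\ge0$. For both types, $T_i(\cdot)-T_i(0)$ is a subordinator which is independent of $T_i(0)$ and has mean $1/|\mu_i|$. For type (a) this is classical, and $T_i(0)=0$; see~\cite[Theorem~VII.1]{Bertoin}. For type (b), lack of memory makes the descending ladder heights a Poisson process of rate $q_i$, independent of the ladder times. So $T_i(\cdot)-T_i(0)$ is compound Poisson, with jumps distributed as $T_i(0)$.

For $z>0$ let $\gamma_i(z)$ be the positive root of $\log\e e^{-\gamma X_i(1)}=z$. Optional stopping gives
\[
\e e^{-zT_i(x)}=\bigl(1-\gamma_i(z)/q_i\bigr)e^{-\gamma_i(z)x},
\]
where $q_i=\infty$ for type (a).

Let $S_i,S_i'$ be copies of $T_i(\cdot)-T_i(0)$, all independent of each other and of $X$. Define
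\[
\zeta_1(x)=S_1(x)-S_2(r_1x),\qquad\zeta_2(x)=S_2'(x)-S_1'(r_2x),\qquad M_i=\sup_{x\ge0}\zeta_i(x).
\]
Condition~\eqref{A} says that the L\'evy processes $\zeta_1$ and $\zeta_2$ have negative means, so $M_1$ and $M_2$ are finite.

\begin{thm}[Independent components]\label{thm:indep}
Put $W=T_1(u)+M_1-T_2(v)-M_2$. Every solution started at $(u,v)$ satisfies
\[
\p(W>0)\le p_1(u,v)\le\p(W\ge0).
\]
If at least one component is of type \textup{(b)}, then for all $(u,v)$
\begin{equation}\label{eq:indep}
p_1(u,v)=\p\{T_1(u)+M_1>T_2(v)+M_2\}.
\end{equation}
If both are of type \textup{(a)}, then for each $v$ this holds for all but countably many $u$.
\end{thm}

The four terms of $W$ are independent, and the law of $M_i$ is given by the Wiener--Hopf formula
\[
\e e^{-zM_i}=\exp\int_0^\infty\e\bigl(e^{-z\zeta_i(x)^+}-1\bigr)\frac{\mathrm{d}x}{x};
\]
see~\cite[Chapter~VI]{Bertoin}. The possible atom of $W$ at zero reflects real non-uniqueness. For $X(t)=\mu t$ started at the origin we have $W=0$, and there are solutions along either axis.

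\subsection{Proofs}
We compare all solutions with a lattice path which approximates $(L_1,L_2)$. Fix $\eta>0$ and start at $k^0=(0,0)$. Given $k^n=(k_1,k_2)$, put
\[
\Delta_n=T_1(u+k_1+r_2k_2)-T_2(v+\eta+r_1k_1+k_2).
\]
Let $k^{n+1}=k^n+(0,\eta)$ if $\Delta_n>0$, and $k^{n+1}=k^n+(\eta,0)$ otherwise.

\begin{lem}[Pathwise comparison]\label{lem:grid}
If $\Delta_n>0$ for all large $n$, then $L_1$ is bounded for every solution started at $(u,v)$.
\end{lem}

\begin{proof}
Suppose that $L_1$ is unbounded, so that $\tau(x)=\inf\{t:L_1(t)>x\}$ is finite for all $x$. With the convention $L_2(0-)=0$, we claim that
\begin{equation}\label{eq:claim}
L_2(\tau(k_1^n)-)\ge k_2^n,\qquad n\ge0.
\end{equation}
This holds for $n=0$ and is preserved by horizontal steps. Consider a vertical step from $k^n=(k_1,k_2)$. Write $\tau=\tau(k_1)$ and suppose that $L_2(\tau-)<k_2+\eta$. For $s<\tau$ we then have
\[
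0\le Y_2(s)\le v+X_2(s)+r_1k_1+k_2+\eta,
\]
and so $T_2(v+\eta+r_1k_1+k_2)\ge\tau$.

On the other hand, by~\eqref{eq:sup} there are times $s\ge\tau$, arbitrarily close to $\tau$, with $-u-X_1(s)-r_2L_2(s)>k_1$. At these times $L_2(s)\ge k_2$ by the induction hypothesis. Hence $T_1(u+k_1+r_2k_2)\le\tau$. This gives $\Delta_n\le0$, a contradiction, and~\eqref{eq:claim} follows.

If all but finitely many steps are vertical, then~\eqref{eq:claim} makes $L_2$ infinite at a finite time, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Each step of the lattice path uses increments of $T_1$ and $T_2$ beyond the levels examined so far. Given the past, $\Delta_{n+1}-\Delta_n$ is therefore distributed as $-\zeta_2(\eta)$ if $\Delta_n>0$, and as $\zeta_1(\eta)$ otherwise. Thus $(\Delta_n)$ is an oscillating random walk. It has the same law as the sequence defined recursively by
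\[
\Delta_n'=\Delta_0+\zeta_1(\eta a_n)-\zeta_2(\eta(n-a_n)),\qquad a_n=\#\{j<n:\Delta_j'\le0\}.
\]
Let $j^*$ maximize $j\mapsto\zeta_1(\eta j)$. On the event $\{\Delta_0+\zeta_1(\eta j^*)>M_2\}$ we have $\Delta_n'>0$ whenever $a_n=j^*$. So on this event $a_n$ never exceeds $j^*$, and $\Delta'_n>0$ for all large $n$. Lemmas~\ref{lem:basic} and~\ref{lem:grid} now give
\[
p_1(u,v)\ge\p\Bigl\{T_1(u)-T_2(v+\eta)+\max_{j\ge0}\zeta_1(\eta j)-M_2>0\Bigr\}.
\]
Let $\eta\downarrow0$ along powers of two. By right-continuity of $T_2$ and $\zeta_1$, these events increase to $\{W>0\}$. Symmetrically $p_2\ge\p(W<0)$, and $p_1\le1-p_2$ gives the upper bound.

For type (b), $T_i(x)$ is a jump time of a Poisson process, so it has no atoms, and neither has $W$. For type (a), $T_1$ is strictly increasing. The events $\{W=0\}$ for different $u$ are then disjoint, and only countably many of them have positive probability.
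\end{proof}

\section{Explicit solution for the Brownian model}\label{sec:BM}
Let $X$ be a Brownian motion with drift $\mu$, variances $\sigma_i^2>0$ and correlation $\rho\in[-1,1)$, and assume~\eqref{A}. Conditions \eqref{B1} and~\eqref{B2} hold, because $X_j-aX_i$ has a non-zero Gaussian part for every $a\ge0$.

\subsection{Study of the kernel}
We give each $y\in\R_+^2\setminus\{0\}$ a radius $R=R(y)>0$ and an angle $\phi=\phi(y)\in[0,\beta]$, and we define a function $\chi$, as follows:
\begin{align*}
|\rho|<1:&\quad\beta=\arccos(-\rho),\quad Re^{i\phi}=\frac{y_1/\sigma_1+e^{i\beta}y_2/\sigma_2}{\sin\beta},\quad\chi(w)=2\sin\frac w2;\\
\rho=-1:&\quad\beta=1,\quad R=\frac{y_1}{\sigma_1}+\frac{y_2}{\sigma_2},\quad R\phi=\frac{y_2}{\sigma_2},\quad\chi(w)=w.
\end{align*}
For $|\rho|<1$ this is the usual linear map to a wedge, which turns $X$ into a standard planar Brownian motion with drift. Put
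\[
m=R(-\mu),\qquad\theta=\phi(-\mu),\qquad\delta=\phi(r_2,1),\qquad\ve=\beta-\phi(1,r_1).
\]
Condition~\eqref{A} becomes $0<\delta<\theta<\beta-\ve<\beta$. We also set
\[
c_1=\theta-2\delta,\qquad c_2=\beta-\theta-2\ve,\qquad\nu=(\delta+\ve)/\beta,
\]
so that $|c_1|<\theta$, $|c_2|<\beta-\theta$ and $0<\nu<1$. For complex $w$ define
\begin{equation}\label{eq:lambda}
\lambda_w(y)=\frac{mR}2\bigl(\chi(w-\phi)^2-\chi(\theta-\phi)^2\bigr)=\frac{mR}2\,\chi(w-\theta)\,\chi(w+\theta-2\phi).
\end{equation}
This function is linear in $y$. Indeed, it equals $mR(\cos(\theta-\phi)-\cos(w-\phi))$ if $|\rho|<1$, and $\frac m2(w^2-\theta^2)R-m(w-\theta)R\phi$ if $\rho=-1$.

Let $\mathcal A$ be the generator of $X$. By these expressions, its second-order part multiplies $e^{\lambda_w}$ by $\frac12m^2\chi(w-\theta)^2$. Its first-order part multiplies it by $\lambda_w(\mu)=-\frac12m^2\chi(w-\theta)^2$. Hence
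\begin{equation}\label{eq:kernel}
\mathcal Ae^{\lambda_w}=0.
\end{equation}

\subsection{The result}
For $|\rho|<1$ and real $c$ with $|c|<\beta$, let
\[
E_c(w)=\exp\int_0^\infty f_c(s)(1-\cosh ws)\D s,\qquad f_c(s)=\frac{\sinh cs}{s\sinh\pi s\,\sinh\beta s}.
\]
The integral converges for $|\Re w|<\pi+\beta-|c|$, and the meromorphic continuation of $E_c$ is given in~\eqref{eq:E} below. Up to normalization, $E_c$ is a ratio of two Malyuzhinets functions. We put
\[
\Psi(w)=E_{c_1}(\beta-w)E_{c_2}(w),\qquad\Psi_\pm(w)=\Psi(w\pm\pi).
\]
For $\rho=-1$ we put instead
\[
\Psi_-(w)=\frac{\Gamma(\frac{w+c_1}2)\Gamma(\frac{1+w+c_2}2)}{\Gamma(\frac{w-c_1}2)\Gamma(\frac{1+w-c_2}2)},\qquad
\Psi_+(w)=\frac{\Gamma(\frac{2-w+c_1}2)\Gamma(\frac{1-w+c_2}2)}{\Gamma(\frac{2-w-c_1}2)\Gamma(\frac{1-w-c_2}2)}.
\]
In both cases $\Psi_\pm(\theta)>0$, and we define
\[
N=\Psi_-(\theta)+\Psi_+(\theta),\qquad g(w)=\frac{\Psi_-(w)+\Psi_+(w)}N,\qquad G(w)=\frac{g(w)}{\chi(w-\theta)}.
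\]
Finally, fix $x_0$ with $\theta<x_0<\min(\beta,\beta+c_2)$. Let $\mathcal C_\phi$ be the broken line through $\phi-i\infty$, $\phi-i$, $x_0$, $\phi+i$ and $\phi+i\infty$, in this order.

\begin{thm}[Brownian model]\label{thm:BM}
Let $\rho\in[-1,1)$ and assume~\eqref{A}. For every solution, $p_1(0,0)$ is given by~\eqref{eq:origin}, and for $y=(u,v)\ne0$
\begin{equation}\label{eq:h}
p_1(y)=\frac1{2\pi i}\int_{\mathcal C_{\phi(y)}}e^{\lambda_w(y)}G(w)\D w.
\end{equation}
Moreover, $p_1(y)=p_1(0,0)+O(|y|^\nu)$ as $y\to0$.
\end{thm}

As a check, take $\rho=0$ and $\sigma_1=\sigma_2=1$. Then $\beta=\pi/2$, $\cot\delta=r_2$, $\cot\ve=r_1$ and $\cot\theta=\mu_1/\mu_2$, so that~\eqref{eq:origin} reads
\[
p_1(0,0)=\frac{r_1(r_2|\mu_2|-|\mu_1|)(|\mu_2|+r_2|\mu_1|)}{|\mu_1||\mu_2|(r_1r_2-1)(r_1+r_2)}.
\]
This is the formula found in~\cite[\S5.2]{FFI} for independent components.

\subsection{Analytic continuation}
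\begin{lem}\label{lem:G}
The function $G$ is meromorphic on the strip $0\le\Re w\le\beta$ and satisfies $G(\overline w)=\overline{G(w)}$. It has the following properties.
\begin{enumerate}
\item[(i)] Its poles in the strip are simple. They lie at $\theta$, with residue $1$, and possibly at $-c_1$ \textup{(}if $c_1<0$\textup{)} and at $\beta+c_2$ \textup{(}if $c_2<0$\textup{)}.
\item[(ii)] The functions $g(w)\chi(w+c_1)$ and $g(\beta-w)\chi(w+c_2)$ are odd on the imaginary axis.
\item[(iii)] Uniformly for $w=x+it$ with $0\le x\le\beta$ and $|t|\ge1$, we have $G(w)=O(e^{-\nu|t|})$ if $|\rho|<1$. If $\rho=-1$, then $G(w)=O(|t|^{-2\nu})$ and $\Re G(w)=O(|t|^{-1-2\nu})$.
\item[(iv)] The ratio $\Psi_+(\theta)/N$ equals the right-hand side of~\eqref{eq:origin}.
\end{enumerate}
\end{lem}

\begin{proof}
Property (ii) will follow from the relations
\begin{equation}\label{eq:rel}
\begin{aligned}
\Psi_-(w)\chi(w+c_1)&=\Psi_+(-w)\chi(w-c_1),\\
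\Psi_+(\beta-w)\chi(w+c_2)&=\Psi_-(\beta+w)\chi(w-c_2),
\end{aligned}
\qquad w\in i\R,
\end{equation}
by combining each of them with its version for $-w$. Property (iv) will follow from
\begin{equation}\label{eq:ratio}
\frac{\Psi_+(\theta)}{\Psi_-(\theta)}=\frac{\sin\frac{\pi(\theta+c_1)}{2\beta}}{\sin\frac{\pi(\theta-c_1)}{2\beta}}\cdot\frac{\cos\frac{\pi(\theta+c_2)}{2\beta}}{\cos\frac{\pi(\theta-c_2)}{2\beta}},
\end{equation}
since the right-hand side equals
\[
\frac{\sin\frac{\pi(\theta-\delta)}\beta\,\sin\frac{\pi\ve}\beta}{\sin\frac{\pi\delta}\beta\,\sin\frac{\pi(\theta+\ve)}\beta}=\frac{\cot\frac{\pi\delta}\beta-\cot\frac{\pi\theta}\beta}{\cot\frac{\pi\ve}\beta+\cot\frac{\pi\theta}\beta}.
\]

\emph{The case $|\rho|<1$.} We start from the classical integral
$\int_0^\infty\frac{\sinh as}{\sinh\ell s}\D s=\frac\pi{2\ell}\tan\frac{\pi a}{2\ell}$, valid for $|\Re a|<\ell$. Integration in $a$ gives
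\[
\int_0^\infty\frac{2\sinh cs\,\sinh ws}{s\sinh\ell s}\D s=\log\frac{\cos\frac{\pi(w-c)}{2\ell}}{\cos\frac{\pi(w+c)}{2\ell}},\qquad|\Re w|+|c|<\ell.
\]
Taking $\ell=\pi$ and $\ell=\beta$, we obtain respectively
\begin{equation}\label{eq:E}
\frac{E_c(\beta-w)}{E_c(\beta+w)}=\frac{\cos\frac{w-c}2}{\cos\frac{w+c}2},\qquad
\frac{E_c(\pi-w)}{E_c(\pi+w)}=\frac{\cos\frac{\pi(w-c)}{2\beta}}{\cos\frac{\pi(w+c)}{2\beta}}.
\end{equation}
The function $E_c$ is even and holomorphic on $|\Re w|\le\pi$. The first identity continues it to $|\Re w|\le\pi+\beta$. Its only poles there are simple ones at $\pm(\pi+\beta+c)$, present when $c<0$. Hence $\Psi$ is meromorphic on $-\pi\le\Re w\le\pi+\beta$, with possible poles only at $-\pi-c_1$ and $\pi+\beta+c_2$. This proves (i).

The first identity also shows that $\Psi(w)\cos\frac{w+c_1}2$ and $\Psi(\beta-w)\cos\frac{w+c_2}2$ are even on $|\Re w|\le\pi$. Evaluating them at $\pm(w-\pi)$ gives~\eqref{eq:rel}. The second identity, used with $(c,w)=(c_1,\beta-\theta)$ and $(c_2,\theta)$, gives~\eqref{eq:ratio}.

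For $|x|\le\pi$ we have
\[
\log|E_c(x+it)|=\int_0^\infty f_c(s)(1-\cosh xs)\cos ts\D s+\int_0^\infty f_c(s)(1-\cos ts)\D s.
\]
The first integral is uniformly bounded. The second equals $c|t|/(2\beta)+O(1)$, because $f_c(s)-c/(\pi\beta s^2)$ is integrable on $(0,\infty)$. By~\eqref{eq:E}, this estimate extends to $|x|\le\pi+\beta$ when $|t|\ge1$. Since $c_1+c_2=\beta(1-2\nu)$, we conclude that
\begin{equation}\label{eq:H}
H(w):=\frac{\Psi(w)}{2\cos\frac{w-\theta}2}=O(e^{-\nu|\Im w|}),\qquad-\pi\le\Re w\le\pi+\beta,\quad|\Im w|\ge1.
\end{equation}
Now (iii) follows from $NG(w)=H(w-\pi)-H(w+\pi)$.

\emph{The case $\rho=-1$.} Property (i) is read off from the poles of the gamma function. The relations~\eqref{eq:rel} follow from $\Gamma(z+1)=z\Gamma(z)$, and~\eqref{eq:ratio} follows from the reflection formula. By Stirling's formula, as $|w|\to\infty$,
\begin{equation}\label{eq:stirling}
\begin{aligned}
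\Psi_-(w)&=(w/2)^{1-2\nu}\bigl(1+O(1/|w|)\bigr),&&\Re w\ge0,\\
\Psi_+(w)&=(-w/2)^{1-2\nu}\bigl(1+O(1/|w|)\bigr),&&\Re w\le1.
\end{aligned}
\end{equation}
In the strip this gives $NG(x+it)=2\sin(\pi\nu)|t/2|^{1-2\nu}/(it)+O(|t|^{-1-2\nu})$. The leading term is purely imaginary, and (iii) follows.
\end{proof}

\subsection{Boundary value problem and its solution}
Let $h(y)$ denote the right-hand side of~\eqref{eq:h}, and put $h(0)=\Psi_+(\theta)/N$.

\begin{prop}\label{prop:h}
The function $h$ is real and bounded on $\R_+^2$, and smooth up to the boundary away from the origin. Moreover:
\begin{enumerate}
\item[(i)] $\mathcal Ah=0$, with $(r_2\partial_1+\partial_2)h=0$ on $\{y_2=0\}$ and $(\partial_1+r_1\partial_2)h=0$ on $\{y_1=0\}$;
\item[(ii)] as $R\to\infty$, we have $h\to1$ if $\phi\to0$, and $h\to0$ if $\phi\to\beta$;
\item[(iii)] $h(y)=h(0)+O(R^\nu)$ as $R\to0$.
\end{enumerate}
\end{prop}

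\begin{proof}
(i) On vertical lines with $\Re w$ close to $\phi$, the factor $e^{\lambda_w(y)}$ decays faster than any exponential. By Cauchy's theorem the contour can therefore be kept fixed while $y$ varies in a small neighbourhood. We may differentiate under the integral sign, and~\eqref{eq:kernel} gives $\mathcal Ah=0$.

By linearity and~\eqref{eq:lambda}, differentiation along $(r_2,1)$ multiplies $e^{\lambda_w}$ by a constant times $\chi(w-\theta)\chi(w+c_1)$. So for $\phi=0$ the derivative is proportional to
\[
\int_{\mathcal C_0}e^{\lambda_w(y)}g(w)\chi(w+c_1)\D w.
\]
The poles at $\theta$ and $-c_1$ have been cancelled, so we may move the contour to the imaginary axis. There $\lambda_w(y)$ is even in $w$, and the integral vanishes by Lemma~\ref{lem:G}(ii). Differentiation along $(1,r_1)$ produces the factor $\chi(w-\theta)\chi(w-\beta-c_2)$, and the same argument applies on the line $\Re w=\beta$.

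(ii) Let $b_1$ and $b_2$ be the residues of $G$ at $-c_1$ and $\beta+c_2$. If $\phi$ is not a pole, straightening the contour gives
\begin{equation}\label{eq:decomp}
\begin{aligned}
h(y)={}&\ind_{\{\phi<\theta\}}+b_1e^{\lambda_{-c_1}(y)}\ind_{\{\phi<-c_1\}}-b_2e^{\lambda_{\beta+c_2}(y)}\ind_{\{\phi>\beta+c_2\}}\\
&+\frac1{2\pi}\int_\R e^{\lambda_{\phi+it}(y)}\,\Re G(\phi+it)\D t.
\end{aligned}
\end{equation}
Here we used that $\lambda_{\phi+it}(y)$ is real and even in $t$. It is at most $-\frac12mR\chi(\theta-\phi)^2$.

The integral $\int_\R|\Re G(\phi+it)|\D t$ is bounded uniformly in $\phi$. For $|t|\ge1$ this is Lemma~\ref{lem:G}(iii). For $|t|\le1$ it holds because the poles are simple and real, with real residues, and $\int_\R|\Re(d+it)^{-1}|\D t=\pi$ for real $d\ne0$. Next,
\[
\lambda_{-c_1}(y)=-\tfrac12mR\,\chi(2\theta-2\delta)\,\chi(2\delta-2\phi).
\]
When $\phi<-c_1$ we have $\theta-\delta<\delta-\phi\le\delta$, so this is at most $-cR$ for a constant $c>0$. The exponent $\lambda_{\beta+c_2}$ is treated symmetrically. Thus~\eqref{eq:decomp} shows that $h$ is real and bounded and has the stated limits. The excluded angles are covered by continuity.

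(iii) First let $|\rho|<1$. For $R\le1$ and $w\in\mathcal C_\phi$ we have $|e^{\lambda_w(y)}-1|\le C\min(1,Re^{|\Im w|})$. By Lemma~\ref{lem:G}(iii), replacing $e^{\lambda_w(y)}$ by $1$ changes $h(y)$ by $O(R^\nu)$. In the remaining integral we move the contour to $\Re w=x_0$ and use~\eqref{eq:H}:
\[
\frac1{2\pi i}\int_{\Re w=x_0}G(w)\D w=\frac1{2\pi iN}\Bigl(\int_{\Re w=x_0-\pi}-\int_{\Re w=x_0+\pi}\Bigr)H(w)\D w.
\]
The only pole of $H$ between these two lines is $\theta+\pi$, with residue $-\Psi_+(\theta)$. The expression therefore equals $h(0)$.

Now let $\rho=-1$. Here we may move the contour in~\eqref{eq:h} directly to the line $w=x_0+it$. On it, for $R\le1$,
\[
|\Re e^{\lambda_w(y)}-1|\le C\min\bigl(1,R(1+t^2)\bigr),\qquad|\Im e^{\lambda_w(y)}|\le CR|t|e^{-mRt^2/2}.
\]
Taking real parts and using Lemma~\ref{lem:G}(iii), we get
\[
h(y)+O(R^\nu)=\frac1{2\pi}\int_\R\Re G(x_0+it)\D t=\lim_{\ell\to\infty}\frac1{2\pi iN}\int_{x_0-i\ell}^{x_0+i\ell}\frac{\Psi_-(w)+\Psi_+(w)}{w-\theta}\D w.
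\]
The function $\Psi_-$ is holomorphic on $\Re w\ge x_0$, and $\Psi_+$ is holomorphic on $\Re w\le x_0$. Close the contour by the right semicircle for $\Psi_-$ and by the left one for $\Psi_+$. By~\eqref{eq:stirling}, the contributions of the two semicircles cancel up to $O(\ell^{-2\nu})$. What remains is the residue at $\theta$, which gives $h(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BM}]
Every solution is continuous, since a jump of $L_i$ would make $Y_i$ positive at that time. For $\eta>0$ let $\tau_\eta=\inf\{t:R(Y(t))\ge\eta\}$, which is finite by Theorem~\ref{thm:dom}. We first show that $Y$ does not visit the origin after $\tau_\eta$.

For $|\rho|<1$ we use the function of Varadhan and Williams~\cite{VW},
\[
V=R^\alpha\sin(\delta-\alpha\phi),\qquad\alpha=(\delta+\ve-\pi)/\beta<0.
\]
It is positive, harmonic in the wedge and tends to infinity at the vertex. Its derivatives along the reflection vectors vanish on the respective sides. On any finite time interval, pass to an equivalent measure under which $X$ has no drift. Then $V(Y)$ is a non-negative local martingale from $\tau_\eta$ until the origin is hit. It cannot explode, so the origin is not hit.

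For $\rho=-1$, suppose that $Y(\tau)=0$ for some $\tau>0$. The function $R$ is linear and $R(X(t))=-mt$. Hence, for $t<\tau$,
\[
R(Y(t))+R(1,r_1)\bigl(L_1(\tau)-L_1(t)\bigr)+R(r_2,1)\bigl(L_2(\tau)-L_2(t)\bigr)=m(\tau-t).
\]
All terms on the left are non-negative, so~\eqref{eq:SP} gives $X(\tau)-X(t)=O(\tau-t)$. Almost surely a Brownian path has no point with bounded one-sided difference quotients~\cite[Theorem~1.30]{MP}. So the origin is not hit in this case either.

By It\^o's formula and Proposition~\ref{prop:h}(i), the process $h(Y(\tau_\eta+\cdot))$ is a bounded martingale. By Theorem~\ref{thm:dom} and Proposition~\ref{prop:h}(ii), it converges a.s.\ to $\ind_{D_1}$. Thus $p_1(y)=\e h(Y(\tau_\eta))$. If $y\ne0$, then $\tau_\eta=0$ for small $\eta$, and~\eqref{eq:h} follows. If $y=0$, then $R(Y(\tau_\eta))=\eta$, and letting $\eta\to0$ gives $p_1(0,0)=h(0)$ by Proposition~\ref{prop:h}(iii). By Lemma~\ref{lem:G}(iv) this is~\eqref{eq:origin}. The last assertion of the theorem is Proposition~\ref{prop:h}(iii).
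\end{proof}

Formula~\eqref{eq:decomp} also describes $p_1$ at infinity. For a fixed angle $\phi$ that is not a pole of $G$, Laplace's method shows that its last term equals
\[
\frac{G(\phi)+o(1)}{\sqrt{2\pi mR}}\exp\Bigl(-\frac{mR}2\chi(\theta-\phi)^2\Bigr),\qquad R\to\infty.
\]
This complements the asymptotics along the axes obtained in~\cite[\S7.2]{FFI}.

\end{document}
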